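# A short proof of the Clarkson–Jordaan equations for generalised Airy polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson and Jordaan showed that the recurrence coefficients for the weight $x^\lambda e^{-x^3/3+tx}$ on $(0,\infty)$ satisfy two nonlinear difference equations. We prove both, for all $\lambda>-1$ and all real $t$, from a single integration by parts. The first equation comes from applying one linear functional to the three-term recurrence. The second says that a $2\times2$ matrix of rank at most one has determinant zero. No ladder operators, compatibility conditions or summation over $n$ are needed. We then deduce Clarkson and Jordaan's differential-difference equation and differential system.

## 1. The theorem and earlier proofs

Fix $\lambda>-1$ and $t\in\mathbb R$, and write
$$
w(x)=x^\lambda e^{-x^3/3+tx},\qquad \langle f\rangle=\int_0^\infty f(x)w(x)\,dx .
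$$
Let $P_n$ be the monic orthogonal polynomials for $w$, and let $h_n=\langle P_n^2\rangle$. Besides orthogonality, we use only the three-term recurrence
$$
xP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1}, \tag{1}
$$
where $\beta_n=h_n/h_{n-1}$ for $n\ge1$. We set $\beta_0=0$, and any term with a factor $\beta_0$ is zero.

The central result of Clarkson and Jordaan [CJ] is the following. Their differential system and their large-$n$ expansions are derived from it.

**Theorem 1** ([CJ, Theorem 3.12]). *For all $n\ge0$,*
$$
(2\alpha_n+\alpha_{n-1})\beta_n+(\alpha_{n+1}+2\alpha_n)\beta_{n+1}+\alpha_n^3-t\alpha_n=2n+\lambda+1, \tag{2a}
$$
$$
\begin{aligned}
&\beta_n^3+(\beta_{n+1}+\beta_{n-1}-2\alpha_n\alpha_{n-1}-2t)\beta_n^2\\
&\quad+\big\{(\beta_{n+1}+\alpha_n^2-t)(\beta_{n-1}+\alpha_{n-1}^2-t)+(\alpha_n+\alpha_{n-1})(2n+\lambda)\big\}\beta_n=n(n+\lambda).
\end{aligned}\tag{2b}
$$

As in [CJ], we abbreviate
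$$
R_n=\alpha_n^2+\beta_n+\beta_{n+1}-t,\qquad r_n=(\alpha_n+\alpha_{n-1})\beta_n-n .
$$
Then (2a) and (2b) are the expanded forms of
$$
r_{n+1}+\alpha_nR_n+r_n=\lambda, \tag{3a}
$$
$$
\beta_nR_nR_{n-1}=r_n(r_n-\lambda). \tag{3b}
$$

### Earlier proofs

Equation (3a) is a Freud-type equation and is easy. The substance of the theorem is (3b). The existing proofs reach it by the ladder-operator method of Chen and Ismail [CI]. With $v=-\ln w$, the steps are as follows.

1. Prove a lowering relation $P_n'=\beta_nA_nP_{n-1}-B_nP_n$ and compute the functions $A_n$, $B_n$.
2. Prove $B_{n+1}+B_n=(x-\alpha_n)A_n-v'$.
3. Prove $1+(x-\alpha_n)(B_{n+1}-B_n)=\beta_{n+1}A_{n+1}-\beta_nA_{n-1}$.
4. Combine these and sum over the index to get $B_n^2+v'B_n+\sum_{j<n}A_j=\beta_nA_nA_{n-1}$.
5. Compare coefficients of powers of $x$.

Clarkson and Jordaan carry out step 1 using the seven-term expansion of $x^3P_n$, and they quote steps 2–4. Min and Fang [MF] pointed out that the quoted results are formulated for $\lambda>0$: the integrals defining $A_n$ and $B_n$ there diverge when $\lambda<0$. They proved steps 1–4 for all $\lambda>-1$, starting from the Christoffel–Darboux formula. Theirs is the simplest complete earlier proof of Theorem 1 that I know.

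Lyu and Lyu [LL] later obtained the same general identities from the Riemann–Hilbert problem. Equivalent identities appear in Magnus's account of Laguerre's theory [Mg, §3], which starts from the Stieltjes function and also ends with a sum over $n$.

### What is new

The statements in this note are due to Clarkson and Jordaan. The contribution is a proof of Theorem 1 that omits all five steps above and treats every $\lambda>-1$ at once. It recognises $R_n$ and $r_n$ directly as normalised values of the functional
$$
L(f)=\langle (x^2-t)f-f'\rangle , \tag{4}
$$
and observes that these values factor. The lowering relation, formerly the starting point, becomes a short consequence.

The factorisation has precedents. At a jump of a weight, the analogues of $R_n$ and $r_n$ are by definition products of values of the polynomials (Chen and Pruessner [CP]). For generic generalised Jacobi weights, Magnus [Mg, §4] factors the corresponding residues using functions of the second kind. Identity (8) below is an algebraic form of a standard property of Cauchy transforms (see [LL, §2]). Functionals satisfying (5) are those of the Geronimus transformation (see Maroni [Mr]). None of these results is assumed below.

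## 2. Proof of Theorem 1

Let $L$ be the linear functional (4) on polynomials. For any polynomial $f$,
$$
(xfw)'=\big[(xf)'-(x^2-t)xf+\lambda f\big]w .
$$
Since $\lambda>-1$, the function $xfw$ vanishes at $0$ as well as at $\infty$. Integrating gives
$$
L(xf)=\lambda\langle f\rangle. \tag{5}
$$

By (1) and orthogonality,
$$
L(P_n^2)=\langle (xP_n)^2\rangle-th_n=(\beta_{n+1}+\alpha_n^2+\beta_n-t)h_n=h_nR_n, \tag{6}
$$
and, for $n\ge1$,
$$
\begin{aligned}
L(P_nP_{n-1})&=\langle xP_n\cdot xP_{n-1}\rangle-\langle P_n'P_{n-1}\rangle\\
&=(\alpha_n+\alpha_{n-1})h_n-nh_{n-1}=h_{n-1}r_n .
\end{aligned}\tag{7}
$$

**Proof of (3a).** Multiply (1) by $P_n$ and apply $L$. By (5)–(7),
$$
\lambda h_n=h_n(r_{n+1}+\alpha_nR_n+r_n).
$$

**Proof of (3b).** Both sides vanish for $n=0$, so let $n\ge1$. Write a polynomial $q$ as $q(0)+x\tilde q$. Then (5) gives
$$
L(qP_m)=q(0)L(P_m)+\lambda\langle\tilde qP_m\rangle. \tag{8}
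$$
The last term is $0$ if $\deg q\le m$, and it is $\lambda h_m$ if $q=P_{m+1}$. Take $q\in\{P_n,P_{n-1}\}$ and $m\in\{n,n-1\}$. By (6) and (7), the four resulting identities read
$$
\begin{pmatrix}h_nR_n& h_{n-1}(r_n-\lambda)\\ h_{n-1}r_n& h_{n-1}R_{n-1}\end{pmatrix}
=\begin{pmatrix}P_n(0)\\ P_{n-1}(0)\end{pmatrix}
\begin{pmatrix}L(P_n)& L(P_{n-1})\end{pmatrix}. \tag{9}
$$
A column times a row has determinant zero. Dividing the determinant of the left side by $h_{n-1}^2$ gives (3b). $\qquad\blacksquare$

## 3. The two companion theorems

The proof of the main theorem is complete. We now derive the two results that accompany it in [CJ], again without quoting anything.

### The differential-difference equation

**Theorem 2** ([CJ, Theorem 3.4 and Corollary 3.13]). *For all $n\ge0$,*
$$
P_n'=\beta_n\Big(x+\alpha_n+\frac{R_n}{x}\Big)P_{n-1}-\Big(\beta_n+\frac{r_n}{x}\Big)P_n. \tag{10}
$$
*The coefficient $r_n$ can also be written as*
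$$
r_n=\tfrac12\big(\lambda+1-\alpha_{n+1}\beta_{n+1}+\alpha_{n-1}\beta_n-\alpha_n^3+t\alpha_n\big)-\alpha_n\beta_{n+1}. \tag{11}
$$

*Proof.* By (3a), $r_n=\frac12(r_n+\lambda-\alpha_nR_n-r_{n+1})$, and this is (11).

Equation (10) is trivial for $n=0$. For $n\ge1$, put
$$
F=P_n'+\beta_nP_n-\beta_n(x+\alpha_n)P_{n-1}.
$$
Then $\deg F<n$, and we must show that $xF=\beta_nR_nP_{n-1}-r_nP_n$.

Let $\deg q<n$. Using (1) twice,
$$
\langle x^2P_nq\rangle=\langle(\alpha_nP_n+\beta_nP_{n-1})xq\rangle=\beta_n\langle(x+\alpha_n)P_{n-1}q\rangle .
$$
Since $\langle P_nq\rangle=\langle P_nq'\rangle=0$, it follows from (4) and (8) that
$$
\langle Fq\rangle=-L(qP_n)=-q(0)L(P_n).
$$
Apply this in turn to $q=xP_k$ with $k\le n-2$, to $q=xP_{n-1}-P_n$, and to $q=P_{n-1}$. With (9), we get
$$
\begin{aligned}
\langle xFP_k\rangle&=0\qquad(k\le n-2),\\
\langle xFP_{n-1}\rangle&=\langle F\,(xP_{n-1}-P_n)\rangle=P_n(0)L(P_n)=h_nR_n,\\
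\langle xFP_n\rangle&=\beta_n\langle FP_{n-1}\rangle=-\beta_nP_{n-1}(0)L(P_n)=-h_nr_n .
\end{aligned}
$$
Hence the expansion of $xF$ in $P_0,\dots,P_n$ is $\beta_nR_nP_{n-1}-r_nP_n$. $\qquad\blacksquare$

### The differential system

A dot denotes $\partial/\partial t$. The passage from Theorem 1 to the next result is that of [CJ]. We include the standard derivation of the Toda equations for completeness.

**Theorem 3** ([CJ, Theorem 3.14]). *For all $n\ge0$, the functions $a=\alpha_n$ and $b=\beta_n$ satisfy*
$$
\ddot a+3a\dot a+a^3+(6b-t)a=2n+\lambda+1, \tag{12a}
$$
$$
\begin{aligned}
&(\dot a+a^2+2b-t)\ddot b-\dot b^2-(2a\dot a+2a^3-2ta+2n+\lambda)\dot b-b\dot a^2\\
&\qquad+4b^3-4tb^2+\{(a^2-t)^2+2(2n+\lambda)a\}b=n(n+\lambda).
\end{aligned}\tag{12b}
$$

*Proof.* The moments of $w$ are smooth in $t$. By the Gram–Schmidt process, so are $P_n$, $h_n$, $\alpha_n$ and $\beta_n$.

For a fixed polynomial $q$ of degree less than $n$, differentiating $\langle P_nq\rangle=0$ gives
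$$
\langle\dot P_nq\rangle=-\langle xP_nq\rangle=-\beta_n\langle P_{n-1}q\rangle .
$$
As $\deg\dot P_n<n$, this means $\dot P_n=-\beta_nP_{n-1}$. Also $\dot h_n=\langle xP_n^2\rangle=\alpha_nh_n$. Compare coefficients of $x^n$ in the $t$-derivative of (1), and differentiate $\beta_n=h_n/h_{n-1}$. This gives the Toda equations
$$
\dot\alpha_n=\beta_{n+1}-\beta_n,\qquad \dot\beta_n=\beta_n(\alpha_n-\alpha_{n-1}).
$$
In particular, $\ddot b=b(a-\alpha_{n-1})^2+b(\dot a-b+\beta_{n-1})$. With $c=a^2+2b-t$, these relations give
$$
\begin{aligned}
R_n&=c+\dot a,& bR_{n-1}&=\ddot b-2a\dot b+b(c-\dot a),\\
r_n&=2ab-\dot b-n,\qquad& r_{n+1}&=2a(b+\dot a)+\dot b+\ddot a-n-1 .
\end{aligned}
$$
Now (3a) becomes (12a), and (3b) becomes
$$
(c+\dot a)(\ddot b-2a\dot b)+b(c^2-\dot a^2)-(2ab-\dot b)^2+(2n+\lambda)(2ab-\dot b)=n(n+\lambda).
$$
This is (12b), because $2ac-4ab=2a^3-2ta$ and $c^2-4a^2b=4b^2-4tb+(a^2-t)^2$. $\qquad\blacksquare$

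## 4. Remarks

**Why this functional.** Integration by parts shows that $L(f)=\lambda\langle f/x\rangle$ when $\lambda>0$, and that $L(f)=f(0)$ when $\lambda=0$. For $-1<\lambda<0$ the integral $\langle f/x\rangle$ diverges unless $f(0)=0$, but (4) still converges. The proof needs only the property (5), so it requires no case distinction or analytic continuation in $\lambda$.

**Other potentials.** The cubic enters §2 only through the explicit values in (6) and (7). Let $w=x^\lambda e^{-V}$, where $V$ is any nonconstant real polynomial with positive leading coefficient. Put $L(f)=\langle V'f-f'\rangle$, $r_0=0$, and
$$
R_n=\frac{\langle V'P_n^2\rangle}{h_n},\qquad r_n=\frac{\langle V'P_nP_{n-1}\rangle}{h_{n-1}}-n .
$$
Then (5)–(9), and hence (3a) and (3b), hold by the same argument, with (6) and (7) now immediate from the definitions. For $V=x$ we have $R_n=1$ and $r_n=-n$, and we recover the Laguerre coefficients $\alpha_n=2n+\lambda+1$ and $\beta_n=n(n+\lambda)$.

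## References

[CI] Y. Chen and M. E. H. Ismail, Ladder operators and differential equations for orthogonal polynomials, *J. Phys. A* **30** (1997), 7817–7829.

[CJ] P. A. Clarkson and K. Jordaan, Generalised Airy polynomials, *J. Phys. A* **54** (2021), 185202; arXiv:2012.13279.

[CP] Y. Chen and G. Pruessner, Orthogonal polynomials with discontinuous weights, *J. Phys. A* **38** (2005), L191–L198; arXiv:math-ph/0501057.

[LL] S. Lyu and Y. Lyu, Ladder operators for Laguerre-type and Jacobi-type orthogonal polynomials, arXiv:2508.01722.

[MF] C. Min and P. Fang, Generalized Airy polynomials, Hankel determinants and asymptotics, *Physica D* **473** (2025), 134560; arXiv:2411.07093.

[Mg] A. P. Magnus, Painlevé-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials, *J. Comput. Appl. Math.* **57** (1995), 215–237; arXiv:math/9307218.

[Mr] P. Maroni, Sur la suite de polynômes orthogonaux associée à la forme $u=\delta_c+\lambda(x-c)^{-1}L$, *Period. Math. Hungar.* **21** (1990), 223–248.
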